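# Testing Ramsey Revivals Beyond the Two-Mode Model of a Two-Component Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the Ramsey signal of a confined two-component Bose gas from the full many-body Hamiltonian, in the mean-field limit of large atom number $N$. We prove a formula for every moment of the population difference that holds for all waiting times $T\ll N^{3/2}$. This range contains the collapse, at $T\sim\sqrt N$, and the revivals, at $T\sim N$. No restriction on resonances between the excitations is needed. The revival times are those of the two-mode model with screened couplings. The revival heights are in general lower, even at zero temperature, by a factor independent of $N$, which we obtain in closed form away from resonances. The signal distinguishes a number state from a coherent state, but only through their number statistics.

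## I. Introduction

A condensate with a definite phase is a superposition of states with different atom numbers. Interactions dephase these states, so that the phase collapses and later revives [1,2]. Search and Berman [3] proposed to use this effect in a Ramsey experiment to decide whether a condensate is in a number state or a coherent state. Keeping one spatial mode for each internal state, they found the fringe envelopes

$$
f_N(T)=\cos^{N-1}(\chi_+T),\qquad f_C(T)=\exp[N(\cos\chi_+T\cos\chi_-T-1)],\tag{1}
$$

where $\chi_\pm$ are combinations of the collision couplings. Both envelopes revive completely, but at different times.

It is not clear that the other modes can be neglected for so long. In units of the trap period, $\chi_\pm$ are of order $1/N$ and the first revival occurs at $T\sim N$. A single noncondensed atom shifts the transition frequency by an amount of order $1/N$, and so changes the phase at the revival by an amount of order one. A small noncondensed *fraction* therefore does not justify Eq. (1).

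Several approximate treatments go beyond two modes. Sinatra and Castin [4] and Li *et al.* [5] let the condensate orbitals depend on the populations, and Nolan and Haine [6] applied this ansatz numerically to cat states. Sinatra *et al.* [7] identified dephasing by Bogoliubov quasiparticles as a limit on spin squeezing. Closest to our subject, Pawłowski *et al.* [8] calculated the effect of thermal excitations on the revival. The physical mechanisms that appear below come from this literature, which does not control the error of its approximations at the revival time.

Controlled results exist in the mean-field limit. The Bogoliubov spectrum has been justified [9,10], as have the ground-state energy of a mixture [11] and higher orders in $1/N$ [12]. Nam [13] and Boßmann *et al.* [14] expanded the difference between the ground-state energies of $N$ and $N-1$ atoms. For the dynamics, the general error bounds grow exponentially and are useful up to $T\sim\log N$ [15]. Bounds uniform in time hold for a released, dispersing gas [16]. For a one-component gas in a box, Benedikter, Boccato and Morellini recently obtained an error that grows only linearly [17]. To our knowledge, none of these results describes a revival.

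In this paper we obtain the full counting statistics of the Ramsey experiment for $T\ll N^{3/2}$, with an error that vanishes as $N\to\infty$. We assume bounded interactions and pulses that do not set the condensate into macroscopic motion. Two observations make these times accessible. First, the signal compares the evolutions in neighboring population sectors, and their difference can be controlled far better than either evolution alone. A static version of this observation appears in Ref. [13]. Second, the projection noise of the first pulse moves the system away from level crossings with probability tending to one.

Section II sets up the Hamiltonian and an exact representation in terms of excitations. Section III derives the signal. Section IV evaluates the revivals, and Sec. V discusses what they test.

## II. Physical Model

### A. Hamiltonian and condensate orbitals

We set $\hbar=2m=1$ and label the internal states by $\sigma=1,2$. The atoms move either in $\mathbb R^d$, in continuous potentials $V_\sigma$ that tend to infinity at large distance, or in a periodic box of unit volume with constant $V_\sigma$. With $h_\sigma=-\nabla^2+V_\sigma$, which includes the detuning, the Hamiltonian between the pulses is

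$$
H=\sum_\sigma\int\Psi_\sigma^\dagger h_\sigma\Psi_\sigma+\frac1{2N}\sum_{\sigma\tau}\iint w_{\sigma\tau}(\mathbf r-\mathbf r')\,\Psi_\sigma^\dagger(\mathbf r)\Psi_\tau^\dagger(\mathbf r')\Psi_\tau(\mathbf r')\Psi_\sigma(\mathbf r).\tag{2}
$$

The potentials do not depend on $N$. We assume that the Fourier transform $\hat w_{\sigma\tau}(\mathbf k)$ is even and absolutely integrable (summable, in the box). We also assume that it is a real, symmetric, positive semidefinite matrix, so that the components are miscible. Diagonalizing $\hat w(\mathbf k)$ and expanding $\cos\mathbf k\cdot(\mathbf r-\mathbf r')$ gives

$$
w_{\sigma\tau}(\mathbf r-\mathbf r')=\int d\nu(q)\,f_{q\sigma}(\mathbf r)f_{q\tau}(\mathbf r'),\tag{3}
$$

with a finite measure $\nu$ and real functions $|f_{q\sigma}|\le1$.

For real $m\in L^2(\nu)$, let $\mu_\sigma(m)$ be the lowest eigenvalue of $h_\sigma+\int m_qf_{q\sigma}d\nu$. It is concave in $m$, and it is analytic because the eigenvalue is simple. For $\mathbf y=(y_1,y_2)$ with positive entries define

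$$
\mathcal E(\mathbf y)=\max_m\Big[\sum_\sigma y_\sigma\mu_\sigma(m)-\tfrac12\|m\|^2\Big].\tag{4}
$$

The bracket has Hessian $-(1+\Xi)$, where $\Xi=-\sum_\sigma y_\sigma\nabla^2\mu_\sigma\ge0$. The maximizer $m(\mathbf y)$ is therefore unique, and it is analytic by the implicit function theorem. The corresponding positive normalized ground states $\varphi_\sigma(\mathbf y)$ are analytic with values in the domain of $h_\sigma$.

Stationarity gives $m=\sum_\sigma y_\sigma\bar f_\sigma$, with $\bar f_\sigma(q)=\langle\varphi_\sigma,f_{q\sigma}\varphi_\sigma\rangle$. Thus the $\varphi_\sigma$ solve the coupled Hartree equations, and $N\mathcal E$ is the Hartree energy.

Fix $\mathbf y^0=(x,1-x)$ with $0<x<1$. Write $\varphi^0_\sigma=\varphi_\sigma(\mathbf y^0)$, $\mathbf d=(1,-1)$ and $\partial=\partial_{y_1}-\partial_{y_2}$. Unless stated otherwise, derivatives are taken at $\mathbf y^0$. Differentiating the stationarity condition gives the couplings

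$$
\chi_{\sigma\tau}\equiv\frac{\partial_\sigma\partial_\tau\mathcal E}{N}=\frac1N\langle\bar f_\sigma,(1+\Xi)^{-1}\bar f_\tau\rangle.\tag{5}
$$

We put $\chi_+=\frac12(\chi_{11}+\chi_{22}-2\chi_{12})$ and $\chi_-=\frac12(\chi_{11}-\chi_{22})$. Frozen orbitals, as in Ref. [3], correspond to dropping the screening operator $\Xi$.

The Hamiltonian conserves the populations $\mathbf n=(n_1,n_2)$. In a given sector set $\mathbf y=\mathbf n/N$. Let $d\Gamma$ denote the second quantization of a one-body operator, summed over both components, and let $F_q=d\Gamma(f_q)$. Completing the square, as in Ref. [9], gives the identity

$$
H=E_{\mathbf n}+d\Gamma(K)+\frac1{2N}\int(F_q-Nm_q)^2d\nu,\qquad E_{\mathbf n}=N\mathcal E(\mathbf y)-\tfrac12\sum_\sigma y_\sigma w_{\sigma\sigma}(0).\tag{6}
$$

Here $K_\sigma=h_\sigma+\int m_qf_{q\sigma}d\nu-\mu_\sigma$. It annihilates $\varphi_\sigma(\mathbf y)$ and has a gap above it.

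### B. Excitation representation

Let $\mathcal F$ be the Fock space of atoms orthogonal to $\varphi_1^0$ and $\varphi_2^0$. Its number operators are $\mathcal N_\sigma$, with $\mathcal N=\mathcal N_1+\mathcal N_2$.

The map $U^0_{\mathbf n}$ of Ref. [10] deletes the condensed atoms. It is unitary from the sector $\mathbf n$ onto $\mathcal F_{\mathbf n}=\{\mathcal N_1\le n_1,\ \mathcal N_2\le n_2\}$. For $g\perp\varphi^0_\sigma$, it turns $a_\sigma^\dagger(g)a_\sigma(\varphi^0_\sigma)$ into $a_\sigma^\dagger(g)\sqrt{n_\sigma-\mathcal N_\sigma}$.

To follow the orbitals from sector to sector, let

$$
u_\sigma(\mathbf y)=\exp\big(|v_\sigma\rangle\langle\varphi^0_\sigma|-|\varphi^0_\sigma\rangle\langle v_\sigma|\big)
$$

be the plane rotation that takes $\varphi^0_\sigma$ to $\varphi_\sigma(\mathbf y)$. The real vector $v_\sigma\perp\varphi^0_\sigma$ is analytic near $\mathbf y^0$, and its leading term is $(\mathbf y-\mathbf y^0)\cdot\nabla_{\mathbf y}\varphi_\sigma$. We set $U_{\mathbf n}=U^0_{\mathbf n}(u_1^{\otimes n_1}\otimes u_2^{\otimes n_2})^\dagger$.

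With $\epsilon=N^{-1/2}$, Eq. (6) becomes $U_{\mathbf n}HU_{\mathbf n}^\dagger=E_{\mathbf n}+\mathbb L_{\mathbf n}$, where

$$
\mathbb L_{\mathbf n}=d\Gamma(\tilde K(\mathbf y))+\tfrac12\int X_{q,\mathbf n}^2\,d\nu,\tag{7}
$$

$$
X_{q,\mathbf n}=\sum_\sigma\Big[a_\sigma^\dagger(g_{q\sigma}(\mathbf y))\sqrt{y_\sigma-\mathcal N_\sigma/N}+\mathrm{h.c.}\Big]+\epsilon\,d\Gamma(b_q(\mathbf y)).\tag{8}
$$

Here $Q_\sigma=1-|\varphi^0_\sigma\rangle\langle\varphi^0_\sigma|$ and

$$
\tilde K_\sigma=Q_\sigma u_\sigma^\dagger K_\sigma u_\sigma Q_\sigma,\qquad g_{q\sigma}=Q_\sigma u_\sigma^\dagger f_{q\sigma}u_\sigma\varphi^0_\sigma,\qquad b_{q\sigma}=Q_\sigma\big[u_\sigma^\dagger f_{q\sigma}u_\sigma-\bar f_\sigma(q)\big]Q_\sigma .
$$

The quantities $g_q$, $b_q$ and $\tilde K(\mathbf y)-\tilde K(\mathbf y^0)$ are bounded and analytic near $\mathbf y^0$, uniformly in $q$. For the last one this holds because $u_\sigma-1$ has finite rank, with range in the domain of $h_\sigma$.

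We extend $\mathbb L_{\mathbf n}$ to all of $\mathcal F$ by setting $X_{q,\mathbf n}=0$ on $\mathcal F_{\mathbf n}^\perp$. The evolution inside $\mathcal F_{\mathbf n}$ is unchanged.

The Bogoliubov Hamiltonian is

$$
\mathbb H(\mathbf y)=d\Gamma(\tilde K(\mathbf y))+\tfrac12\int X_q(\mathbf y)^2d\nu,\qquad X_q(\mathbf y)=\sum_\sigma\sqrt{y_\sigma}\,\big[a^\dagger_\sigma(g_{q\sigma})+a_\sigma(g_{q\sigma})\big].\tag{9}
$$

We write $\mathbb H=\mathbb H(\mathbf y^0)$ and $\mathbb K=d\Gamma(\tilde K(\mathbf y^0))$. For $\mathbf y$ near $\mathbf y^0$, both $\mathbb H$ and $\mathbb L_{\mathbf n}$ are bounded below by $\mathbb K/2\ge c\mathcal N$, with $c>0$. The operator $\mathbb K$ has compact resolvent. By the min-max principle, the number of their eigenvalues below any fixed energy is therefore bounded uniformly in $N$.

Now let $\boldsymbol\xi=(\mathbf n-N\mathbf y^0)/\sqrt N$ range over a compact set, and let $\mathbf n'=\mathbf n+r\mathbf d$ with $r$ a fixed integer. We write $\mathcal O(\epsilon^j)$ for an operator $Y$ that changes $\mathcal N$ by a bounded amount and satisfies $\|Y(\mathcal N+1)^{-s}\|\le C\epsilon^j$ for some fixed $s$. Orders add under multiplication. We have

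$$
X_{q,\mathbf n}=X_q(\mathbf y)+\epsilon\,d\Gamma(b_q(\mathbf y))+\mathcal O(\epsilon^2),\qquad X_{q,\mathbf n'}-X_{q,\mathbf n}=r\epsilon^2\,\partial X_q+\mathcal O(\epsilon^3).\tag{10}
$$

On the subspace $\mathcal N\le c_0N$, with $c_0=\frac14\min(x,1-x)$, this is Taylor's theorem applied to Eq. (8). On its complement, $1\le(\epsilon^2\mathcal N/c_0)^2$, so every term is $\mathcal O(\epsilon^4)$. Squaring and integrating over $q$ gives

$$
\mathbb L_{\mathbf n}=\mathbb H+\epsilon\,\mathbb M(\boldsymbol\xi)+\mathcal O(\epsilon^2),\qquad\mathbb M(\boldsymbol\xi)=\boldsymbol\xi\cdot\nabla_{\mathbf y}\mathbb H+\mathbb H_3,\tag{11}
$$

$$
\mathbb L_{\mathbf n'}-\mathbb L_{\mathbf n}=r\epsilon^2\,\partial\mathbb H+\mathcal O(\epsilon^3).\tag{12}
$$

The cubic term $\mathbb H_3=\frac12\int\{X_q,d\Gamma(b_q)\}\,d\nu$, taken at $\mathbf y^0$, contains the Beliaev and Landau couplings.

## III. Condensate Dynamics

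All atoms start in state 2. The first pulse acts on each atom as

$$
g|2\rangle\ \to\ \sqrt x\,\Theta g|1\rangle+\sqrt{1-x}\,g|2\rangle ,
$$

where $\Theta$ is a real unitary operator with $\Theta\varphi^0_2=\varphi^0_1$. A $\pi/2$ pulse has $x=1/2$. When the two orbitals coincide we take $\Theta=1$, which is a short uniform pulse. Otherwise $\Theta$ expresses the idealization, also made in Ref. [3], that the pulse maps one condensate mode onto the other.

After a time $T$, a $\pi/2$ pulse of phase $\phi$ is applied. Let $\hat n$ be the total number operator. The fractional population difference that is then recorded is the observable $\sqrt{x(1-x)}\,(e^{-i\phi}z+e^{i\phi}z^\dagger)$ at time $T$, where

$$
z=\frac{1}{\hat n\sqrt{x(1-x)}}\int\Psi_1^\dagger\,\Theta\,\Psi_2\tag{13}
$$

and $z=0$ on the vacuum. This operator is bounded uniformly in $N$.

Every step of the experiment commutes with $\hat n$. The outcome therefore depends on the initial state only through the probabilities $p_N(n)$ of the total number and the normalized $n$-atom density matrices $\rho_n$. We assume the following.

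**(i)** Either $n=N$ with certainty, or $(n-N)/\sqrt N$ converges in distribution to a law with a density. The Poisson distribution is of the second kind.

**(ii)** Whenever $(n-N)/\sqrt N\to\zeta$, the matrix $U^0_n\rho_nU_n^{0\dagger}$ converges in trace norm to a density matrix $\varrho(\zeta)$, continuous in $\zeta$. Here $U_n^0$ deletes the atoms in $\varphi^0_2$.

For the number and coherent states of Ref. [3], built on $\varphi^0_2$, the limit $\varrho$ is the vacuum. Interacting equilibrium states are treated in Sec. III B.

Condition (ii) requires the initial condensate to have the shape that is stationary after the pulse. In the box this is automatic. For a gas prepared in a trap $V$ with Hartree orbital $\varphi$, it is achieved with $\Theta=1$ by switching at the pulse to

$$
V_\sigma=V+\Big(w_{22}-\sum_\tau y^0_\tau w_{\sigma\tau}\Big)*\varphi^2 .
$$

After the first pulse the sector $\mathbf n$ has probability

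$$
p(\mathbf n)=p_N(n)\binom n{n_1}x^{n_1}(1-x)^{n_2},\qquad n=n_1+n_2 .\tag{14}
$$

Let $\mathcal S$ be the line $\mathbb R\mathbf d$ in the first case of (i), and the whole plane in the second. By the central limit theorem, $\boldsymbol\xi$ converges in distribution to a law with a density on $\mathcal S$.

### A. Evolution in neighboring sectors

We first show that low-lying eigenvectors contain few excitations. Let $\Phi$ be a normalized eigenvector of $L=\mathbb H$ or $L=\mathbb L_{\mathbf n}$, with eigenvalue $E$. Let $\Phi_j$ be its component with $\mathcal N=j$.

Since $\epsilon\mathcal N\le C\sqrt{\mathcal N}$ on $\mathcal F_{\mathbf n}$, we have $\|X_{q,\mathbf n}(\mathcal N+1)^{-1/2}\|\le C$, and the same holds for $X_q$. Hence

$$
|\langle\Phi_j,L\Phi_k\rangle|\le C(j+1)\|\Phi_j\|\|\Phi_k\|\qquad(j\ne k),
$$

and this matrix element vanishes for $|j-k|>2$.

Take the weight $Y_j=\min(j+1,J)^s$, which obeys $|Y_j-Y_k|\le CY_j/(j+1)$ for $|j-k|\le2$. The standard double-commutator identity gives, for $Y=Y_{\mathcal N}$,

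$$
\langle Y\Phi,(L-E)Y\Phi\rangle=-\tfrac12\sum_{jk}(Y_j-Y_k)^2\langle\Phi_j,L\Phi_k\rangle\le C\|Y\Phi\|^2 .
$$

Thus $\langle Y\Phi,(c\mathcal N-E-C)Y\Phi\rangle\le0$. This bounds the part of $Y\Phi$ with $c\mathcal N>E+C+1$ in terms of the remaining part, uniformly in $J$. Letting $J\to\infty$,

$$
\|(\mathcal N+1)^s\Phi\|\le C_s\quad\text{for every }s,\tag{15}
$$

uniformly in $N$ for bounded $E$. On such vectors an operator $\mathcal O(\epsilon^j)$ is of size $\epsilon^j$.

Next fix an eigenvalue $E$ of $\mathbb H$, with projection $P_E$. Let $2\gamma$ be its distance from the rest of the spectrum, and let $\Pi$ be the spectral projection of $\mathbb L_{\mathbf n}$ on $[E-\gamma,E+\gamma]$.

By Eqs. (11) and (15), a low-lying eigenvector of either operator solves the eigenvalue equation of the other with an error $C\epsilon$. The spectral theorem and the bound on the ranks then give $\|(1-\Pi)P_E\|\le C\epsilon$ and $\|(1-P_E)\Pi\|\le C\epsilon$. Hence

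$$
\|\Pi-P_E\|\le C\epsilon.\tag{16}
$$

If $E$ is degenerate, it is split at order $\epsilon$ by the finite matrix $M_E(\boldsymbol\xi)=P_E\mathbb M(\boldsymbol\xi)P_E$. We call $\boldsymbol\xi\in\mathcal S$ *regular* for $E$ if this matrix has the largest number of distinct eigenvalues that it attains on $\mathcal S$. That number is the rank of the Hankel matrix $(\mathrm{Tr}\,M_E^{j+k})_{jk}$, whose entries are polynomials in $\boldsymbol\xi$. The irregular points therefore form a closed subset of $\mathcal S$ of measure zero.

Near a regular point, the distinct eigenvalues $\beta(\boldsymbol\xi)$ have constant multiplicities and smooth projections $P_{E\beta}$. Differentiating $(M_E-\beta)P_{E\beta}=0$ along $\mathbf d$ shows that

$$
P_{E\beta}\,\partial\mathbb H\,P_{E\beta}=\beta'P_{E\beta},\qquad\beta'=\mathbf d\cdot\nabla_{\boldsymbol\xi}\beta .\tag{17}
$$

The perturbation in Eq. (12) thus acts as a number on each of the split levels. We define the self-adjoint operator

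$$
D(\boldsymbol\xi)=\sum_E\sum_\beta P_{E\beta}(\boldsymbol\xi)\,\partial\mathbb H\,P_{E\beta}(\boldsymbol\xi).\tag{18}
$$

Let $\boldsymbol\xi$ lie in a compact set of points regular for $E$, so that the gaps between the $\beta$ are bounded below. Let $\Phi$ be an eigenvector of $\mathbb L_{\mathbf n}$ in the range of $\Pi$, with eigenvalue $E+\epsilon\lambda$. Applying $P_E$ to its eigenvalue equation and using Eqs. (11), (15) and (16), we find

$$
\|(M_E-\lambda)P_E\Phi\|\le C\epsilon .
$$

So $\lambda$ is within $C\epsilon$ of one $\beta$, and $\Phi$ is within $C\epsilon$ of the range of $P_{E\beta}$.

Grouping the eigenvectors in this way gives $\Pi=\sum_\beta\Pi_\beta$, with $\|(1-P_{E\beta})\Pi_\beta\|\le C\epsilon$. Multiplying Eq. (16) by $P_{E\beta}$ then yields $\|\Pi_\beta-P_{E\beta}\|\le C\epsilon$. By Eq. (12), $\mathbb L_{\mathbf n'}$ satisfies Eq. (11) with the same $\boldsymbol\xi$. Its projections $\Pi'_\beta$ therefore obey the same bound.

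The operators $\partial\mathbb H\,\Pi_\beta$ and $P_{E\beta}\,\partial\mathbb H$ are uniformly bounded, by Eq. (15). Equations (12) and (17) now give

$$
\big\|\Pi'_\beta\big(\mathbb L_{\mathbf n'}-\mathbb L_{\mathbf n}-r\epsilon^2\beta'\big)\Pi_\beta\big\|\le C\epsilon^3 .
$$

The left side is the norm of the $T$ derivative of $e^{-ir\beta'T/N}e^{i\mathbb L_{\mathbf n'}T}\,\Pi'_\beta\Pi_\beta\,e^{-i\mathbb L_{\mathbf n}T}$. We integrate over $T$, remove the projections at a cost $C\epsilon$, and sum over $\beta$. The result is

$$
\big\|\big(e^{i\mathbb L_{\mathbf n'}T}e^{-i\mathbb L_{\mathbf n}T}-e^{irD(\boldsymbol\xi)T/N}\big)P_E\big\|\le C\big(N^{-1/2}+|T|N^{-3/2}\big).\tag{19}
$$

Equation (16) also implies $\|(1-P_E)e^{-i\mathbb L_{\mathbf n}T}P_E\|\le C\epsilon$ for all $T$.

### B. The pulses

The limits in this subsection are strong limits, along any sequence of sectors for which $\boldsymbol\xi$ converges.

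On $\mathcal F_{\mathbf n}$, the change of frame $U_{\mathbf n}U^{0\dagger}_{\mathbf n}$ is the exponential of $\sum_\sigma[\sqrt{n_\sigma-\mathcal N_\sigma}\,a_\sigma(v_\sigma)-\mathrm{h.c.}]$. This generator converges to a field operator on the vectors with finitely many excitations, which form a core for that operator. Convergence on a core implies convergence of the exponentials (Ref. [18], Theorems VIII.21 and VIII.25). Hence

$$
U_{\mathbf n}U^{0\dagger}_{\mathbf n}\to\mathbb W(\boldsymbol\xi)=\exp\Big\{\sum_\sigma\sqrt{y^0_\sigma}\,\big[a_\sigma(\boldsymbol\xi\cdot\nabla_{\mathbf y}\varphi_\sigma)-\mathrm{h.c.}\big]\Big\}.\tag{20}
$$

The adjoints converge too, and $\mathbf n'$ gives the same limit.

The first pulse sends an $n$-atom vector $\psi$ to $\sum_{n_1}\sqrt{B_n(n_1)}\,I_{\mathbf n}\psi$. Here $B_n$ is the binomial distribution in Eq. (14), and $I_{\mathbf n}$ is an isometry into the sector $\mathbf n$.

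Let $\mathbb B$ be the isometry of Fock spaces that replaces each $a_2^\dagger(g)$ by $\sqrt x\,a_1^\dagger(\Theta g)+\sqrt{1-x}\,a_2^\dagger(g)$. On a vector with $k$ excitations, $U^0_{\mathbf n}I_{\mathbf n}U_n^{0\dagger}$ acts as $\mathbb B$, except that the term with $j$ excitations in state 1 is multiplied by $[B_{n-k}(n_1-j)/B_n(n_1)]^{1/2}$. This factor tends to one.

For the readout, the condensate modes contribute $[(n_1+1-\mathcal N_1)(n_2-\mathcal N_2)]^{1/2}$ to $\int\Psi_1^\dagger\Theta\Psi_2$, and the other modes contribute at most $\mathcal N$. There are no cross terms, because $\Theta\varphi_2^0=\varphi_1^0$. Therefore $U^0_{\mathbf n+\mathbf d}\,z\,U^{0\dagger}_{\mathbf n}\to1$, and likewise for $z^\dagger$.

Let $Z$ be any product of factors $z$ and $z^\dagger$, and let $r$ be the number of factors $z$ minus the number of factors $z^\dagger$. With Eq. (20), we obtain

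$$
U_{\mathbf n}I_{\mathbf n}U_n^{0\dagger}\to\mathbb W(\boldsymbol\xi)\mathbb B,\qquad U_{\mathbf n'}ZU_{\mathbf n}^\dagger\to1.\tag{21}
$$

The excitations after the pulse are thus in the state

$$
\varrho_{\boldsymbol\xi}=\mathbb W(\boldsymbol\xi)\,\mathbb B\,\varrho(\xi_1+\xi_2)\,\mathbb B^\dagger\,\mathbb W(\boldsymbol\xi)^\dagger .
$$

The same estimates verify (ii) for the interacting ground state of a trap whose Hartree orbital is $\varphi^0_2$. They also verify it for the Gibbs state at fixed temperature, provided the one-atom partition function is finite at all temperatures. For a single component, Eq. (16) gives convergence of the spectral projections, and the bound $\mathbb L\ge\mathbb K/2$ dominates the Boltzmann weights. By Eq. (20), $\varrho(\zeta)$ is then the Bogoliubov ground or Gibbs state, displaced by a real amount linear in $\zeta$. Such limits at $\zeta=0$ were obtained in Ref. [10].

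### C. Population difference

The exact expectation value is

$$
\langle Z(T)\rangle=\sum_{\mathbf n}\sqrt{p(\mathbf n)p(\mathbf n')}\;\mathrm{Tr}\big[\rho_nI_{\mathbf n'}^\dagger e^{iHT}Ze^{-iHT}I_{\mathbf n}\big].\tag{22}
$$

The traces are uniformly bounded. Also $p(\mathbf n')/p(\mathbf n)\to1$ for bounded $\boldsymbol\xi$, so the square root may be replaced by $p(\mathbf n)$.

Given $\eta>0$, we make three choices.

1. Choose a compact subset of $\mathcal S$ whose interior has limiting probability above $1-\eta$.
2. Choose $E_{\max}$ so that, on this subset, $\varrho_{\boldsymbol\xi}$ has weight less than $\eta^2$ on $\mathbb H>E_{\max}$.
3. Remove a small neighborhood of the points that are irregular for some $E\le E_{\max}$. The remaining compact set has probability above $1-2\eta$ for large $N$.

Consider a sector in the remaining set. By (ii) and Eq. (21), we may replace the state by $\varrho_{\boldsymbol\xi}$. Restricting it to $\mathbb H\le E_{\max}$ costs $C\eta$, with $C$ depending only on $Z$ and $x$.

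The evolution $e^{-i\mathbb L_{\mathbf n}T}$ keeps this finite-dimensional subspace invariant up to $o(1)$, at all times. On it, $U_{\mathbf n'}ZU_{\mathbf n}^\dagger$ converges uniformly to the identity. What remains is the operator in Eq. (19), multiplied by $e^{i(E_{\mathbf n'}-E_{\mathbf n})T}$. Letting $N\to\infty$ and then $\eta\to0$, we obtain

$$
\boxed{\ \langle Z(T)\rangle=\sum_{\mathbf n}p(\mathbf n)\,e^{i(E_{\mathbf n+r\mathbf d}-E_{\mathbf n})T}\;\mathrm{Tr}\big[\varrho_{\boldsymbol\xi}\,e^{irD(\boldsymbol\xi)T/N}\big]+o(1).\ }\tag{23}
$$

The sum may be restricted to $|\boldsymbol\xi|\le N^{1/4}$.

Equation (23) is our main result. It holds under the assumptions of Sec. II A and conditions (i) and (ii). The error tends to zero uniformly for $|T|\le T_N$, for any sequence $T_N=o(N^{3/2})$. Since $Z$ is arbitrary, it gives all moments of the recorded population difference. The two-mode model results from taking $E_{\mathbf n}$ quadratic and omitting the trace.

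## IV. Collapse and Revivals

We now assume $\chi_+>0$ and $T=O(N)$. We compare the number state, $n=N$, with the coherent state, for which $p_N$ is Poissonian with mean $N$. For $\pi/2$ pulses the fringe visibility is $|\langle z\rangle|$.

Put $\kappa_\sigma=\partial_\sigma\partial\mathcal E$ and $\Upsilon_{\sigma\tau}=\partial_\sigma\partial_\tau\partial\mathcal E$. For bounded $\boldsymbol\xi$, Taylor expansion gives

$$
E_{\mathbf n+\mathbf d}-E_{\mathbf n}=\mathrm{const}+(\chi_-+\chi_+)n_1+(\chi_--\chi_+)n_2+\frac{\boldsymbol\xi\cdot\Upsilon\boldsymbol\xi}{2N}+O(N^{-3/2}).\tag{24}
$$

With $t=T/N$ and $\theta_{1,2}=(\chi_-\pm\chi_+)T$, Eq. (23) becomes

$$
|\langle z\rangle|=\Big|\sum_{\mathbf n}p(\mathbf n)\,e^{i(\theta_1n_1+\theta_2n_2)}\,G_t(\boldsymbol\xi)\Big|+o(1),\qquad G_t=e^{it\boldsymbol\xi\cdot\Upsilon\boldsymbol\xi/2}\,\mathrm{Tr}\big[\varrho_{\boldsymbol\xi}e^{itD(\boldsymbol\xi)}\big].\tag{25}
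$$

The function $G_t$ is bounded. It is continuous at almost every point of $\mathcal S$, uniformly for bounded $t$.

For the number state the sum runs over one binomial variable, with phase $\theta_1-\theta_2=2\chi_+T$. For the coherent state it runs over two independent Poisson variables, with phases $\theta_1$ and $\theta_2$.

Suppose one of these phases, reduced to $\theta\in(-\pi,\pi]$, satisfies $\sqrt N|\theta|\to\infty$. Shift its summation variable by $j=\lceil\pi/(3|\theta|)\rceil=o(\sqrt N)$. This changes $pG_t$ by $o(1)$ in $\ell^1$, while it multiplies the sum by $e^{ij\theta}$, and $|1-e^{ij\theta}|\ge1$. The sum must therefore tend to zero.

The fringes are thus collapsed except within a time of order $\sqrt N$ of

$$
T_l=l\pi/\chi_+,\qquad l=0,1,2,\dots
$$

For the coherent state, $l(\chi_-/\chi_++1)$ must also be an even integer. These are the conditions found in Ref. [3], with the couplings (5).

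To find the heights, write $\mathbb H=E_B+\sum_j\omega_jc_j^\dagger c_j$ by means of a real Bogoliubov transformation [10]. The operator $D$ simplifies in two cases.

**(a)** No two eigenvalues of $\mathbb H(x,1-x)$ cross with different slopes at the chosen $x$. Then each $P_E\,\partial\mathbb H\,P_E$ is a multiple of $P_E$. For any given potentials, this holds for all but countably many $x$. Indeed, Eq. (9) defines an analytic family of forms with compact resolvent, so the eigenvalues below any fixed energy are locally finitely many analytic functions of $x$ (Ref. [19], Chap. VII). Two such functions either coincide or meet at isolated points.

**(b)** The state is a number state and $P_E\mathbb H_3P_E=0$ for all $E$. This is so if no frequency $\omega_j$ is the sum of two frequencies. Then $M_E(\boldsymbol\xi)=\xi_1P_E\,\partial\mathbb H\,P_E$.

In both cases $D=\sum_EP_E\,\partial\mathbb H\,P_E$, which is the energy-conserving part of a quadratic operator. With a suitable choice of the degenerate modes,

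$$
D=\partial E_B+\sum_j\omega_j'\,c_j^\dagger c_j,\qquad\omega_j'=d\omega_j/dx .\tag{26}
$$

This is the dephasing mechanism of Refs. [7,8]. Equation (18) extends it to resonant spectra.

For the product, ground and Gibbs states considered above, $\varrho_{\boldsymbol\xi}$ is Gaussian. Its mean $\langle c\rangle=\sum_\sigma\xi_\sigma\alpha_\sigma$ is real. Its covariances

$$
(S_\pm)_{jk}=\langle\delta c_j^\dagger\delta c_k\rangle\pm\langle\delta c_j\delta c_k\rangle
$$

are real and independent of $\boldsymbol\xi$.

Let $A=\mathrm{diag}(1-e^{it\omega'_j})$. Apart from a phase, $e^{itD}$ is the normally ordered form of $e^{-c^\dagger Ac}$. Wick's theorem turns its average into a Gaussian integral, in which $\mathrm{Re}\,c$ and $\mathrm{Im}\,c$ have covariances $S_+/2$ and $S_-/2$. Up to that phase,

$$
\mathrm{Tr}\big[\varrho_{\boldsymbol\xi}e^{itD}\big]=\mathcal A(t)\,e^{-\boldsymbol\xi\cdot\Lambda(t)\boldsymbol\xi},\tag{27}
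$$

$$
\mathcal A=\det\big[(1+AS_+)(1+AS_-)\big]^{-1/2},\qquad\Lambda_{\sigma\tau}=\alpha_\sigma^{T}(1+AS_+)^{-1}A\,\alpha_\tau .
$$

This identity holds first for small $A$ and finitely many modes. It extends by analyticity and continuity to all $\|1-A\|\le1$, because $1+AS_\pm$ has a uniformly bounded inverse there. To see this, note that $1+2S_\pm$ is a quadrature covariance with $S_\pm$ compact, and so is bounded below by a positive constant. For $S=S_\pm$,

$$
\|(1+AS)v\|\ \ge\ \|(1+S)v\|-\|Sv\|=\frac{\langle v,(1+2S)v\rangle}{\|(1+S)v\|+\|Sv\|}\ \ge\ c\|v\|.
$$

In particular, $\mathcal A(t)\neq0$ and $\Lambda(t)$ is bounded in $t$. Since the trace in Eq. (27) never exceeds one in modulus, $\mathrm{Re}\,\Lambda\ge0$ on $\mathcal S$.

At an allowed revival put $T=T_l+\sqrt N\,\delta$ and $t_l=T_l/N=2\pi l/\partial^2\mathcal E$. The sum (25) converges to a Gaussian average over $\boldsymbol\xi$. The covariance is $\Sigma=x(1-x)\mathbf d\mathbf d^T$ for the number state and $\Sigma=\mathrm{diag}(x,1-x)$ for the coherent state. With $\mathsf B_l=2\Lambda(t_l)-it_l\Upsilon$,

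$$
\lim_{N\to\infty}|\langle z\rangle|=\mathcal V_l\,\exp\Big[-\frac{\delta^2}2\,\mathrm{Re}\ \boldsymbol\kappa\cdot(1+\Sigma\mathsf B_l)^{-1}\Sigma\boldsymbol\kappa\Big],\qquad\mathcal V_l=\frac{|\mathcal A(t_l)|}{|\det(1+\Sigma\mathsf B_l)|^{1/2}}.\tag{28}
$$

For $l=0$ and $x=1/2$, Eq. (28) reproduces the Gaussian collapse of Eq. (1). For $l\ge1$ it shows that every allowed revival occurs, with a strictly positive height independent of $N$.

In the box, $\varphi_\sigma=1$, so that $\Lambda=\Upsilon=0$. Let $\lambda_\pm(\mathbf k)$ be the eigenvalues of the matrix $\sqrt{y^0_\sigma y^0_\tau}\,\hat w_{\sigma\tau}(\mathbf k)$. Then $\omega_\pm^2=k^4+2k^2\lambda_\pm$.

For the product states of Ref. [3], a mode of frequency $\omega$ has $S_\pm=\frac12[(\omega/k^2)^{\pm1}-1]$. Its factor in the determinant is $1+\bar n(1-e^{2it\omega'})$, where $4\bar n(1+\bar n)=\lambda^2/\omega^2$. Hence

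$$
\mathcal V_l=\prod_{\mathbf k\ne0}\prod_\pm\Big[1+\frac{\lambda_\pm^2}{\omega_\pm^2}\sin^2\Big(\frac{t_lk^2}{\omega_\pm}\frac{d\lambda_\pm}{dx}\Big)\Big]^{-1/4},\qquad t_l=\frac{2\pi l}{\hat w_{11}(0)+\hat w_{22}(0)-2\hat w_{12}(0)}.\tag{29}
$$

Here $\mathcal E$ is exactly quadratic and $G_t$ does not depend on $\boldsymbol\xi$. Equation (29) therefore holds uniformly for all $l=o(\sqrt N)$.

### A. $\chi_-=0$

Consider the box with $w_{11}=w_{22}=w$ and $x=1/2$. Suppose first that $\hat w_{12}(\mathbf k)\ne0$ whenever $\hat w(\mathbf k)\neq0$ and $\mathbf k\ne0$. Then $\partial\mathbb H$ only couples the density and spin branches at the same $|\mathbf k|$, and these have different frequencies. Consequently $P_E\,\partial\mathbb H\,P_E=0$ and $D=0$. The two-mode model is then asymptotically exact for all moments and for every initial state allowed by (i) and (ii), including thermal ones.

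The situation is different when $w_{12}=0$, the case of Ref. [2]. The two branches now cross at $x=1/2$, with $\omega_k^2=k^4+k^2\hat w(k)$.

Take a one-dimensional ring on which $k^2+\hat w(k)$ increases strictly with $|k|>0$. Then $\omega_k/|k|$ is strictly increasing, so no three-quasiparticle process conserves both energy and momentum. Case (b) applies, and the product number state has

$$
\mathcal V_l=\prod_{k\ne0}\Big[1+\frac{\hat w(k)^2}{4\omega_k^2}\sin^2\Big(\pi l\,\frac{\hat w(k)\,k^2}{\hat w(0)\,\omega_k}\Big)\Big]^{-1/2}.\tag{30}
$$

If $0<\hat w(k)\le\hat w(0)$ for some $k\neq0$, then $\mathcal V_1<1$. Equation (1) predicts $\mathcal V_1=1$, so its error remains finite as $N\to\infty$.

### B. $\chi_-\neq0$

In the box at $x=1/2$, differentiating the characteristic polynomial gives

$$
\frac{d\lambda_\pm}{dx}=\pm\lambda_\pm\frac{\hat w_{11}-\hat w_{22}}{\lambda_+-\lambda_-}.
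$$

Unequal interactions therefore lower the revivals in Eq. (29) even when the branches do not cross. For product states the loss is limited, since $\mathcal V_l\ge\prod(1+\lambda_\pm^2/\omega_\pm^2)^{-1/4}$ for all $l$.

A trap behaves differently. For the number state, Eq. (28) reads

$$
\mathcal V_l=|\mathcal A(t_l)|\;\Big|1+x(1-x)\big[2\,\mathbf d\cdot\Lambda(t_l)\mathbf d-it_l\,\partial^3\mathcal E\big]\Big|^{-1/2}.\tag{31}
$$

Whenever $\partial^3\mathcal E\ne0$, the limiting heights decay at least as fast as $l^{-1/2}$. This happens at zero temperature and without atom loss.

In both geometries the first revival remains a test of the atom number distribution. At $T=\pi/\chi_+$ the number state has visibility $\mathcal V_1>0$ under the conditions of Eq. (28). The visibility of the coherent state tends to zero, unless $\chi_-/\chi_+$ is an odd integer.

## V. Discussion

Reference [3] suggested that individual runs would also distinguish a coherent state from a Poissonian mixture of number states. This is not the case. The two states have the same $p_N(n)$ and $\rho_n$, so all their outcome probabilities agree exactly, for every $N$ and $T$. This is an instance of a known consequence of number conservation [20,21].

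Equation (23) shows what a single run looks like. For general $r$, the energy difference is $r$ times Eq. (24), plus $r(r-1)\chi_+$, up to $O(N^{-3/2})$. At $T=T_l$ the extra term contributes a multiple of $2\pi$ to the phase. When Eq. (26) holds, the moments are therefore asymptotically those of the random variable $2\sqrt{x(1-x)}\cos(\vartheta-\phi)$, where

$$
\vartheta=\vartheta_0+\pi l\Big(\frac{\chi_-}{\chi_+}-1\Big)(n-N)+t_l\Big(\sum_j\omega'_jk_j+\tfrac12\boldsymbol\xi\cdot\Upsilon\boldsymbol\xi\Big).\tag{32}
$$

Here $\vartheta_0$ is not random, and the $k_j$ are the quasiparticle occupations in the state $\varrho_{\boldsymbol\xi}$. The variable is bounded, so its moments determine its distribution.

Each run thus has a full-length Bloch vector, and visibility is lost only because $\vartheta$ varies between runs. In the first case of Sec. IV A, with $l=1$, a coherent state gives a revival or an anti-revival according to the parity of $n$. Each occurs in half of the runs, just as for the mixture.

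The size of the correction to Eq. (1) is set by the *number* of quasiparticles, not by their fraction. By Eq. (29), it vanishes as the square of the interaction strength. For $d\le3$ that product also converges when $\hat w$ is constant. Inserting a scattering length $a$ and a box size $L$ then suggests a loss of order $(Na/L)^2$, which is appreciable at the upper end of the range of $N$ considered in Ref. [3]. This last estimate is heuristic, since our proof does not cover contact interactions.

There are three other limitations. We obtain no rate for the error in Eq. (23), because the constant in Eq. (19) depends on the level spacings. We do not treat traps in which the pulse excites macroscopic motion [4,6]. We also neglect atom loss, which suppresses revivals once about one atom has been lost [22].

## VI. Conclusion

We have derived the collapse and revival of Ramsey fringes from the many-body Hamiltonian of a confined two-component gas, for all waiting times $T\ll N^{3/2}$. The revival times of the two-mode model are correct once its couplings are screened. Its revival heights are correct in special symmetric situations or at weak coupling. In general they must be replaced by Eq. (23), or by its closed form, Eq. (28). The experiment is a valid probe of the number statistics of the condensate, but it cannot detect a broken $U(1)$ symmetry.
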